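# Exact onset and limiting sharpness of the field-induced excitonic transition in an electron-hole double layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the field-induced excitonic transition of an InAs-GaSb type double layer with the full Coulomb Hamiltonian and no mean-field approximation. For every nonzero layer separation and all masses, pairs enter the clean ground state when the gap reaches the best binding energy per pair of any finite complex. At a distance $\delta$ below this threshold their density is at most $C/\ln(1/\delta)$, so the onset is continuous and no self-bound electron-hole liquid exists. The density stays continuous through the Bose-Einstein to BCS crossover, at any temperature, and with disorder, magnetic field and hybridization. A change $\Delta$ of the gap changes it by at most $C/\sqrt{\ln(1/\Delta)}$. We construct patterned structures which attain this last bound up to a constant.

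---

Equilibrium exciton fluids, whose density is set by a voltage, are now studied in InAs-GaSb wells [1] and in atomic double layers [2]. An early proposal for such a system is due to Naveh and Laikhtman [3]. In their structure a perpendicular field tunes the gap $E_g$ between the electrons of one well and the holes of the other. From the Keldysh-BCS equations at zero temperature they found a sharp second-order transition when $E_g$ equals the exciton binding energy $\varepsilon_0$. Beyond it the density grows gradually from the Bose-Einstein to the BCS regime.

Two difficulties separate this result, and its later mean-field refinements [4], from the behavior of the true Hamiltonian. The first is that near threshold the pairs are dilute and strongly correlated, and mean-field theory is uncontrolled. For example, numerical work finds bound biexcitons when the layers are close [5], and these shift the threshold.

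The second difficulty is the electron-hole (e-h) liquid. If the pairs could collapse into a self-bound liquid, the density would jump. Approximate theories predict such a first-order transition for closely spaced layers [6]. In those theories it disappears only when the layers are far enough apart for the capacitor energy to dominate [7].

In this paper we prove that the density never jumps, however close the layers are. We locate the exact threshold and bound the rise of the density beyond it. We also find how sharp a field-induced change of density can be. The results cover finite temperature, warping and imperfections, which Ref. [3] expected to be harmless, as well as the hybridized structure which it did not treat.

We consider electrons in a well at $z>0$ and holes in a well at $z<0$, each with a fixed number of spin and valley states. Their normalized density profiles across the wells are arbitrary, except that $|z|\le z_0$ and $\overline{1/|z|}<\infty$. A bar denotes the average over the profiles. This includes thin layers and the adjacent square wells of Ref. [3]. The layer separation is $d=\bar z_e-\bar z_h>0$. In the plane, the particles occupy any open subset of a square of side $L\ge2$, with hard walls. We fix a unit of length and set $\hbar=k_B=e^2/\epsilon=1$.

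Let $s_i=+1$ for an electron and $-1$ for a hole, $N=N_e+N_h$, and $r_{ij}=|\mathbf x_i-\mathbf x_j|$. The Hamiltonian is

$$H=K+H_C+H_1+\tfrac12E_gN,\qquad K=\sum_i\frac{(\mathbf p_i-s_i\mathbf A(\mathbf x_i))^2}{2m_i},\tag{1}$$

$$H_C=\sum_{i<j}s_is_jV_{ij}(r_{ij}),\qquad V_{\alpha\beta}(r)=\overline{[r^2+(z-z')^2]^{-1/2}},\tag{2}$$

$$H_1=\sum_iu_i(\mathbf x_i)+\iint\left[a^\dagger_{\mathbf x}h_ea_{\mathbf y}+b^\dagger_{\mathbf x}h_hb_{\mathbf y}+\left(a^\dagger_{\mathbf x}h_{eh}b^\dagger_{\mathbf y}+{\rm h.c.}\right)\right].\tag{3}$$

Here $a$ and $b$ annihilate electrons and holes, and $E_g$ is the bare gap, which is linear in the applied field. The potentials obey $|u|\le u_0$ and describe disorder, patterning and the Fermi level. The kernels $h(\mathbf x,\mathbf y)$ are bounded in norm by a function $f(\mathbf x-\mathbf y)$ with $\int(1+r^2)f^2<\infty$. They describe warping, spin-orbit coupling and hybridization with a smooth momentum cutoff.

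A state is a density matrix commuting with $N_e-N_h$, and its pair density is $n=\langle N\rangle/2L^2$. An equilibrium state minimizes $\mathcal F=\langle H\rangle-TS$, and we call the minimum $\mathcal F_0$. Let $m$ be the larger mass.

Below, $C$ and $c$ are positive constants. They depend only on the profiles, the degeneracies, $u_0$, $f$, and upper bounds on $|E_g|$, $T^2m$, the inverse masses and the mass ratio. They do not depend on the size or shape of the sample, on the magnetic field, or on the realization of the disorder. We prove three results.

**(A)** Take the clean system: a full square, with $H_1=0$, $\mathbf A=0$ and $T=0$. Let $E(N_e,N_h)$ be the lowest energy in the infinite plane at $E_g=0$, and set

$$\varepsilon_*=\sup_{M\ge1}\frac{-E(M,M)}{M}\ \ge\ \varepsilon_0 .\tag{4}$$

The neutral ground state is empty for $E_g>\varepsilon_*$. For $E_g=\varepsilon_*-\delta$ with $0<\delta\le\frac12$, its density stays away from zero as $L\to\infty$, and

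$$n\le\frac{C}{\ln\min(L,1/\delta)} .\tag{5}$$

The same bound holds for every neutral state in the square whose binding energy per pair is at least $\varepsilon_*-\delta$.

**(B)** For the general Hamiltonian (1) and any $T\ge0$, equilibrium states at gaps $E_g$ and $E_g+\Delta$, with $|\Delta|\le\frac12$, have densities obeying

$$|n-n'|\le\frac{C}{\sqrt{\ln\min(L,1/|\Delta|)}} .\tag{6}$$

**(C)** The dependence on $\Delta$ in Eq. (6) is optimal. There is a family of structures sharing the same constants, with $\Delta\to0$ and $L\ge1/\Delta$, for which $|n-n'|\ge c/\sqrt{\ln(1/\Delta)}$.

We begin with energy bounds which hold in any phase. Let $W_{\alpha\beta}$ be given by Eq. (2) with $z-z'$ replaced by $|z|+|z'|$. It is bounded, and it equals $V$ for an electron and a hole. Its Fourier transform is $2\pi F_\alpha F_\beta/k$, where $F_\alpha(k)=\overline{e^{-k|z|}}$. The remainder $U=V-W$ acts only between like particles, for which $U\ge2\overline{|zz'|}\,(r^2+4z_0^2)^{-3/2}$. With $\rho_\alpha(\mathbf k)=\sum_{i\in\alpha}e^{-i\mathbf k\cdot\mathbf x_i}$,

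$$H_C=\int\frac{d^2k}{4\pi k}\,|F_e\rho_e-F_h\rho_h|^2-\frac12\sum_iW_{ii}(0)+\sum_{i<j}U_{ij}(r_{ij}).\tag{7}$$

In particular, $\varepsilon_*\le\frac12[W_{ee}(0)+W_{hh}(0)]$. We define, with the diagonal terms included,

$$Y_1=\sum_{i,j}\frac{s_is_j}{(1+r_{ij}^2)^{1/2}},\qquad Y_3=\sum_{i,j}\frac1{(1+r_{ij}^2)^{3/2}} .$$

The two kernels have the positive transforms $2\pi e^{-k}/k$ and $2\pi e^{-k}$. The like-particle terms of $Y_3$ are controlled by $U$ and $N$, and the unlike terms then follow by the Schwarz inequality. Since $(1-F_\alpha)^2\le z_0k$, the sum $Y_1$ is controlled by $Y_3$ and the first term of Eq. (7). Hence

$$Y_1+Y_3\le C(H_C+CN),\qquad Y_3\ge N,\qquad Y_3\ge cN^2/L^2,\tag{8}$$

where the last bound comes from dividing the square into unit cells.

In any fermionic state, the one-body density matrix $\gamma$ and the pair amplitude $\pi=\langle ba\rangle$ have squared Hilbert-Schmidt norms at most $\langle N\rangle$. Therefore $|\langle H_1\rangle|\le C(\langle N\rangle+L^2)$. Comparison with the free Fermi gas, together with the diamagnetic inequality [8], gives $\frac12\langle K\rangle-TS\ge-CT^2mL^2$. The vacuum shows that $\mathcal F_0\le0$. Combining these with Eq. (8), we find that every equilibrium state obeys

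$$\langle K+Y_1+Y_3\rangle\le CL^2 .\tag{9}$$

The main step compares two states $\omega_1$ and $\omega_2$. We place them in two noninteracting copies of the sample and exchange the contents of the copies over a random set of domains of size $\ell\ge2$. The exchange costs an energy of order $1/\ell$ per unit area. If the two densities differ, it gains an energy of order $(\ln\ell)/\ell$.

To choose the domains, draw an isotropic Poisson process of straight lines, such that a segment of length $r$ meets on average $r/2\ell$ lines. Let $\chi(\mathbf x)=\pm1$ change sign across every line. Its average over the lines obeys $\mathbb E\,\chi(\mathbf x)\chi(\mathbf y)=e^{-r/\ell}$, with $r=|\mathbf x-\mathbf y|$.

Let $\xi=\min(1,1/m)$, and let $\varphi$ be a smooth radial function supported in $r\le\xi$, with $\int\varphi^2=1$ and $\int|\nabla\varphi|^2=C/\xi^2$. We define an angle $\theta(\mathbf x)\in[0,\pi/2]$ by the convolution

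$$\cos2\theta=\varphi^2*\chi .$$

Then $\cos^2\theta$ and $\sin^2\theta$ are the convolutions of $\varphi^2$ with the indicators of $\chi=1$ and $\chi=-1$. The Schwarz inequality gives $|\nabla\theta|^2\le\int|\nabla\varphi|^2$.

Farther than $\xi$ from the lines, $\theta$ is locally constant and equals $0$ or $\pi/2$. A line passes within $\xi$ of a given segment of length $r$ with probability at most $C(\xi+r)/\ell$. Writing $\Gamma(r)=\mathbb E\cos2\theta_{\mathbf x}\cos2\theta_{\mathbf y}$, we therefore have

$$\mathbb E|\nabla\theta|^2\le\frac C{\xi\ell},\qquad \mathbb E\sin^22\theta\le\frac{C\xi}\ell,\qquad 0\le1-\Gamma,\ \ 1-\mathbb E\cos(\theta_{\mathbf x}-\theta_{\mathbf y})\le\frac{C(\xi+r)}\ell .\tag{10}$$

Moreover, $e^{-r/\ell}-\Gamma(r)$ is a positive definite kernel. Its transform is the positive transform of $e^{-r/\ell}$, multiplied by $1-|\widehat{\varphi^2}|^2\ge0$.

We label the copy to which a particle belongs by a Pauli matrix, $\tau^z=\pm1$. The Hamiltonian $H^{(2)}$ of the two copies has the interaction $\sum_{i<j}s_is_jV_{ij}(1+\tau_i^z\tau_j^z)/2$. The exchange is made by the unitary operator

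$$\mathcal R=\prod_i e^{-i\theta(\mathbf x_i)\tau_i^y},$$

which preserves both the Fermi statistics and the entropy. The free energy of the two copies can never be lower than $2\mathcal F_0$. Hence, for every $\theta$,

$$\langle\mathcal R^\dagger H^{(2)}\mathcal R-H^{(2)}\rangle\ge-X,\qquad X=\mathcal F[\omega_1]+\mathcal F[\omega_2]-2\mathcal F_0,\tag{11}$$

where the expectation is taken in $\omega_1\otimes\omega_2$.

We now average the left side over the lines. Let $Z$ be the sum of $\langle K+Y_1+Y_3\rangle$ over the two copies, with $L^2$ added if the kernels $h$ are present. Any term that transfers charge between the copies has zero expectation.

The rotation replaces $\mathbf p$ by $\mathbf p-\tau^y\nabla\theta$. The kinetic energy thus rises by $\langle\sum_i|\nabla\theta|^2/2m_i\rangle$, whose average is at most $CZ/\ell$. The terms with $u$ and $E_g$ are unchanged. The kernels $h$ are multiplied by $\cos(\theta_{\mathbf x}-\theta_{\mathbf y})$. By Eq. (10) and the Hilbert-Schmidt bounds, this costs at most $CL\langle N\rangle^{1/2}/\ell\le CZ/\ell$.

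In the interaction, $\tau^z$ becomes $\tau^z\cos2\theta-\tau^x\sin2\theta$. The mixed terms $\tau^z\tau^x$ transfer charge and drop out. The terms $\tau^x\tau^x$ factorize into products $\gamma_1\gamma_2$ for like particles and $\pi_1\pi_2$ for unlike ones. By Eq. (10) they are bounded by

$$\frac{C\xi}\ell\sum_{\rm copies}\iint\left[\frac{|\gamma(\mathbf x,\mathbf y)|^2}{r}+V_{eh}(0)\,|\pi(\mathbf x,\mathbf y)|^2\right].$$

The two-dimensional hydrogen bound and the diamagnetic inequality give $1/r\le\frac12(\mathbf p\mp\mathbf A)^2+2$. With $\gamma^2\le\gamma$ and $\xi m\le1$, the expression above is at most $CZ/\ell$.

Only the terms $\tau^z\tau^z$ remain. With $c_i=s_i\tau_i^z=\pm1$, Eq. (11) becomes

$$\frac14\Big\langle\sum_{i\ne j}c_ic_j\,[1-\Gamma(r_{ij})]\,V_{ij}(r_{ij})\Big\rangle\le X+\frac{CZ}\ell .\tag{12}$$

We next bound the sum in Eq. (12) from below. This is a classical problem in the positions and the signs $c_i$. Give each particle an independent height $z_i$ drawn from its profile, so that $V$ is the average of $1/R$, with $R$ the three-dimensional distance. We split

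$$\frac1R=\frac{e^{-R}}R+v(R),\qquad v(R)=\frac{1-e^{-R}}R .$$

In the short-range part only the terms with $c_ic_j=-1$ are negative, and they are of two kinds. For an electron and a hole in the same copy, $\overline{e^{-R}/R}\le V_{eh}(0)e^{-r}$, so these terms are bounded by $CY_3/\ell$.

For like particles in different copies, the expectation is bounded by

$$\frac C\ell\iint\bar\rho_1(\mathbf x)\bar\rho_2(\mathbf y)\left(1+\frac\xi r\right)e^{-r},$$

where $\bar\rho_{1,2}$ are the mean densities. The first piece is at most $CZ/\ell$, because by the Schwarz inequality the value of $Y_3$ for both copies together is at most twice the sum of its separate values. The second piece is at most $C\xi\|\bar\rho_1\|_2\|\bar\rho_2\|_2/\ell$. The Lieb-Thirring inequality $\int\bar\rho^2\le Cm\langle K\rangle$, which holds for any vector potential [8], bounds this by $CZ/\ell$ as well.

In the part with $v$, we add the diagonal terms at a cost $N[1-\Gamma(0)]\le CN/\ell$. The kernel $v$ is positive definite, and so is its product with $e^{-r/\ell}-\Gamma$. The sum therefore does not increase if $1-\Gamma$ is replaced by $1-e^{-r/\ell}$. For $R>0$,

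$$(1-e^{-r/\ell})\,v(R)=\frac{1-e^{-R/\ell}}R-\frac{e^{-r/\ell}-e^{-R/\ell}}R-(1-e^{-r/\ell})\frac{e^{-R}}R .$$

The last term is at most $e^{-r}/\ell$ in magnitude. The middle fraction equals $\ell^{-1}e^{-r'/\ell}(z-z')^2/[R(R+r)]$ for some $r'$ between $r$ and $R$. It never exceeds $1/\ell$. For $r\ge1$ we have $r'=\sqrt{1+r^2}+O(1/r)$ and $R(R+r)=2(1+r^2)+O(1)$. Thus everywhere, including $R=0$,

$$(1-e^{-r/\ell})\,v(R)=\frac{1-e^{-R/\ell}}R-\frac{(z-z')^2}{2\ell}\,\kappa(r)+O\!\left(\frac{(1+r^2)^{-3/2}}\ell\right),\tag{13}$$

where

$$\kappa(r)=\frac{e^{-\sqrt{1+r^2}/\ell}}{1+r^2},\qquad \hat\kappa(k)=2\pi\int_{1/\ell}^\infty\frac{e^{-\sqrt{k^2+t^2}}}{\sqrt{k^2+t^2}}\,dt .\tag{14}$$

The first term of Eq. (13) is positive definite and may be dropped. The error term contributes at most $CZ/\ell$.

It remains to average the term with $\kappa$ over the heights. Treating the two heights as independent also for $i=j$ changes the sum by $O(N/\ell)$. Let $\tilde\rho_\alpha(\mathbf k)$ be the difference of $\rho_\alpha$ between the copies, and set $\nu=(\tilde\rho_e+\tilde\rho_h)/2$ and $q=\tilde\rho_e-\tilde\rho_h$. Then

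$$-\frac12\sum_{\alpha\beta}s_\alpha s_\beta\,\overline{(z_\alpha-z'_\beta)^2}\;\tilde\rho_\alpha^*\tilde\rho_\beta=d^2|\nu|^2+{\rm Re}\,(q^*\mu),\tag{15}$$

where $\mu$ is a fixed linear combination of $\tilde\rho_e$ and $\tilde\rho_h$.

The first term is the dipolar energy, and it is the only place where the gain from $d>0$ appears. The second term contains the net charge. Since $\hat\kappa\le2\pi K_0(k)\le Ce^{-k}/\sqrt k$, with $K_0$ the Bessel function,

$$\Big\langle\int\hat\kappa\,|q||\mu|\,d^2k\Big\rangle\le C\Big\langle\int e^{-k}\Big(\frac{|q|^2}k+|\mu|^2\Big)d^2k\Big\rangle\le CZ .$$

Inserting these estimates in Eq. (12) and multiplying by $\ell$, we obtain our basic inequality,

$$\Big\langle\int\hat\kappa(k)\,|\nu(\mathbf k)|^2\,d^2k\Big\rangle\le C(\ell X+Z).\tag{16}$$

The logarithm comes from $\hat\kappa$. For $k\le1$, the range $1/\ell<t<1$ in Eq. (14) gives $\hat\kappa\ge c\ln\ell/(1+k\ell)$. The transform $g$ of the normalized indicator of a disc of radius $\ell$ obeys $g^2\le C(1+k\ell)^{-3}$. Hence, for all $k$,

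$$g^2\ln\ell\le C\left[\hat\kappa+(1+k^2)^{-3/2}\right].$$

The last term is proportional to the transform of $e^{-r}$, so its contribution is bounded by $CZ$. Let $n_1(\mathbf x)$ and $n_2(\mathbf x)$ be the pair density operators of the copies, averaged over the disc of radius $\ell$ around $\mathbf x$. We conclude that

$$\int\left\langle[n_1(\mathbf x)-n_2(\mathbf x)]^2\right\rangle d^2x\le\frac{C(\ell X+Z)}{\ln\ell}.\tag{17}$$

For $\ell\le L$ the integrand vanishes outside an area $9L^2$. The Schwarz inequality then shows that the mean densities $n$ and $n'$ of the two states obey

$$(n-n')^2\le\frac{C(\ell X+Z)}{L^2\ln\ell}.\tag{18}$$

Result (B) follows at once. Let $\omega_1$ and $\omega_2$ be equilibrium states at $E_g$ and $E_g+\Delta$, and use the Hamiltonian at $E_g$. The variational principle gives $X\le\Delta(n-n')L^2$. By Eq. (9), $X\le C|\Delta|L^2$ and $Z\le CL^2$. The choice $\ell=\min(L,1/|\Delta|)$ gives Eq. (6).

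In particular, any large-$L$ limit of $\mathcal F_0/L^2$ is continuously differentiable in $E_g$. Its Legendre transform has no straight segment, so no interval of densities is skipped.

To obtain (A) we take the vacuum as the second state. For this the vacuum must be a ground state among charged states too. Let $\Phi=E(N_e,N_h)+\frac12\varepsilon_*N$ and $Q=N_e-N_h$. Moving clusters apart shows that $\Phi$ is subadditive, and $\Phi\ge0$ when $Q=0$.

If $Q_1>0>Q_2$, then $|Q_2|$ clusters of the first kind and $Q_1$ of the second are together neutral, so $\Phi_1/Q_1\ge\Phi_2/Q_2$. There is therefore a number $\lambda$ with $\Phi\ge\lambda Q$ for all clusters. Single particles show that $|\lambda|\le\varepsilon_*/2$. The Hamiltonian

$$H_*=K+H_C+\tfrac12\varepsilon_*N-\lambda Q\ \ge\ 0$$

is of the form (1), and its minimum is $\mathcal F_0=0$.

Let $\omega_1$ contain $M=nL^2$ pairs with binding energy at least $\varepsilon_*-\delta$ per pair, and let $\omega_2$ be the vacuum. For $H_*$ we have $X\le\delta M$. Equation (8) gives $Z\le CM$, which is now proportional to the density. With $\ell=\min(L,1/\delta)$, Eq. (18) reads $n^2\le Cn/\ln\ell$, and this is Eq. (5). A nonempty neutral ground state at $E_g=\varepsilon_*-\delta$ has nonpositive energy, so it is such a state.

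To locate the threshold, note that $H\ge(E_g-\varepsilon_*)M$ on neutral states, so the ground state is empty for $E_g>\varepsilon_*$. For $E_g=\varepsilon_*-\delta$, choose a neutral cluster of compact support with binding energy above $\varepsilon_*-\delta/2$ per pair. Place copies of it on a square lattice. Their interactions fall as $r^{-3}$, so for a large enough spacing the energy per unit area is below a negative number independent of $L$. Since $H\ge-\delta M$, the density stays away from zero. This completes the proof of (A).

Equation (5) also removes the droplet problem. A drop of mean density $n$ with the optimal binding energy has a radius of at most $e^{C/n}$. A bulk liquid of density $n$ misses the optimal binding energy per pair by at least $e^{-C/n}$, and is therefore unstable against breaking up.

We turn to (C). Take thin layers at $z=\pm\frac12$, equal masses, $T=0$, and no kernels $h$ or magnetic field. Then $U(r)=1/r-1/\sqrt{1+r^2}$, and Eq. (7) becomes $H_C=\frac12Y_1-\frac12N+\sum_{\rm like}U$.

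Let the sample be a finite array of small dots whose centers are at least a unit distance apart. On the dot at $\mathbf x$, put the bounded potential $u=\frac12-\frac12\sum_{\mathbf y\ne\mathbf x}U(|\mathbf x-\mathbf y|)$ for both species. We let $m\to\infty$ and then shrink the dots, which leaves the constant in Eq. (6) unchanged.

In this limit the kinetic energy vanishes, and two like particles cannot share a dot. The term $Y_1\ge0$ vanishes when electrons and holes occupy the same dots, and the remaining terms are identical for the two layers. Write $S_{\mathbf x}=1$ for a dot with a pair and $-1$ for an empty dot. Up to a constant independent of $E_g$, the ground-state energy tends to

$$\min_S\Big[\tfrac14\mathcal Q(S)+\tfrac12E_g\sum_{\mathbf x}(1+S_{\mathbf x})\Big],\qquad \mathcal Q(S)=\sum_{\mathbf x\ne\mathbf y}U(|\mathbf x-\mathbf y|)S_{\mathbf x}S_{\mathbf y}.\tag{19}$$

We arrange the dots as a weak ferrimagnet. Chains of dots occupy the points $(j,Dj')$, with integer $j,j'$ and a large integer $D$. Extra dots sit at $\mathbf v=\mathbf o+(0,D/3)$, where $\mathbf o$ runs over a square lattice through the origin whose spacing $B$ is a large multiple of $2D$. We take $L$ to be a multiple of $B$ and use periodic configurations, which changes $\mathcal Q$ only by $o(L^2)$.

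On the chains write $S=(-1)^{j+j'}\sigma$. A bond between neighboring chain sites across which $\sigma$ changes sign is called a wall. Let $N_\parallel$ and $N_\perp$ count the walls on bonds along and across the chains. The reference state $S^0$ has $\sigma=1$ and $S_{\mathbf v}=-1$, so that $\sum S^0=-L^2/B^2$. We shall show that for suitable fixed $D$ and all large $B$,

$$\mathcal Q(S)\ge\mathcal Q(S^0)-L^2e^{-cB^4}\quad\text{for all }S.\tag{20}$$

First consider the chains alone. We have $U=\int_0^\infty w(t)e^{-tr^2}dt$, with $w=(1-e^{-t})/\sqrt{\pi t}$. The lattice transform of $U$ is therefore $\hat U=\int w\,[\vartheta(k_1,t)\vartheta(k_2,D^2t)-1]\,dt$, where $\vartheta(k,t)=\sum_je^{-tj^2}\cos jk$. Jacobi's product formula reads

$$\vartheta(k,t)=\prod_{j\ge1}(1-e^{-2jt})\left[(1-e^{-(2j-1)t})^2+2e^{-(2j-1)t}(1+\cos k)\right].$$

It shows that $\vartheta(\pi,t)$ is positive and increasing in $t$, and that $\vartheta(k,t)\ge\vartheta(\pi,t)[1+2e^{-t}(1+\cos k)]$. Hence

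$$\hat U(\mathbf k)-\hat U(\pi,\pi)\ge\tfrac12c_1(1+\cos k_1)+\tfrac12c_2(1+\cos k_2),$$

with $c_1>0$ independent of $D$ and $c_2=c_2(D)>0$. By Parseval's identity, the chain part of $\mathcal Q$ exceeds its reference value by at least $c_1N_\parallel+c_2N_\perp$.

Second, the chains couple to the extra dots through $2\sum_{\mathbf v}S_{\mathbf v}\phi_{\mathbf v}$, where $\phi_{\mathbf v}=\sum_{\mathbf y}U(|\mathbf v-\mathbf y|)S_{\mathbf y}$ is summed over chain sites. For $\sigma=1$ this field equals

$$\phi_0=\int w(t)\,\vartheta(\pi,t)\sum_j(-1)^je^{-D^2t(j-1/3)^2}dt .$$

It is positive, because every factor in Jacobi's triple product for the last sum is positive.

Let $\mathbf e=(1,0)$, and split $S_{\mathbf y}=\frac12(S_{\mathbf y}+S_{\mathbf y+\mathbf e})+\frac12(S_{\mathbf y}-S_{\mathbf y+\mathbf e})$. The first part vanishes except on walls. Summing the second part by parts gives

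$$|\phi_{\mathbf v}-\phi_0\sigma_{\mathbf o}|\le\sum_{\text{walls }(\mathbf y,\mathbf y+\mathbf e)}U(|\mathbf v-\mathbf y|)+C\sum_{\mathbf y}\frac{|\sigma_{\mathbf y}-\sigma_{\mathbf o}|}{|\mathbf v-\mathbf y|^4}.$$

The difference $|\sigma_{\mathbf y}-\sigma_{\mathbf o}|$ is at most twice the number of walls on any lattice path from $\mathbf o$ to $\mathbf y$. We average over the $P$ paths which go $1,\dots,P$ steps along the chain, then across the chains, and then along a chain to $\mathbf y$. The right side is then bounded by a sum over walls, with a weight that depends on the position of the bond relative to $\mathbf o$.

This weight is summable over bonds, because the path lengths grow only linearly with $|\mathbf y-\mathbf o|$. It is at most $C/D^3$ on bonds along the chains. On bonds across them it is at most $C/P$, since each such bond lies on at most one of the $P$ paths. We fix $D$, and then $P$, so that these two bounds are below $c_1/16$ and $c_2/16$. From now on the constants may depend on $D$ and $P$.

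For a given bond, all points $\mathbf o$ but one are at least $B/2$ away, and their total weight vanishes as $B\to\infty$. For large $B$ the coupling therefore exceeds its reference value by at least

$$4\phi_0N_{\rm m}-\tfrac14(c_1N_\parallel+c_2N_\perp),$$

where $N_{\rm m}$ counts the mismatched extra dots, those with $S_{\mathbf v}=\sigma_{\mathbf o}$.

Third, the interaction among the extra dots lies below its reference value by $\sum_{\mathbf v\ne\mathbf v'}U(|\mathbf v-\mathbf v'|)\,|S_{\mathbf v}-S_{\mathbf v'}|$. Let $\bar\sigma_{\mathbf o}$ be the mean of $\sigma$ over the $B\times B$ cell with corner $\mathbf o$. Then $S_{\mathbf v}=-\bar\sigma_{\mathbf o}$ unless the dot is mismatched or the cell contains a wall. Replacing $S_{\mathbf v}$ by $-\bar\sigma_{\mathbf o}$ thus changes the sum by at most $CB^{-3}(N_{\rm m}+N_\parallel+N_\perp)$.

For a vector $\mathbf r$ of the lattice of points $\mathbf o$, counting walls along lattice paths gives

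$$\sum_{\mathbf o}|\bar\sigma_{\mathbf o}-\bar\sigma_{\mathbf o+\mathbf r}|\le CB^{-2}\min\left[r(N_\parallel+N_\perp),\,L^2\right].$$

We multiply by $U(r)\le1/(2r^3)$ and sum over $\mathbf r$, using the first bound for $r\le\ell$ and the second for $r>\ell$, with $\ell\ge B$. The result is at most

$$CB^{-4}\left[(N_\parallel+N_\perp)\ln\ell+L^2/\ell\right].$$

Choose $\ln\ell=cB^4$ with $c$ small. For large $B$, all the losses proportional to $N_{\rm m}$, $N_\parallel$ and $N_\perp$ are then absorbed by the positive terms of the first two steps. This proves Eq. (20).

Let $e(E_g)$ be the ground-state energy per unit area. We use Eq. (20) at $E_g=0$, and the trial states $\pm S^0$ at $E_g=\pm\Delta$. Concavity of $e$ gives

$$\Delta\,[n(-\Delta)-n(\Delta)]\ge2e(0)-e(\Delta)-e(-\Delta)\ge\Delta B^{-2}-e^{-cB^4}-o(1).$$

Here $o(1)$ is made as small as we wish by taking $L$ large, the dots small and the masses large. For $\Delta=4B^2e^{-cB^4}$, the density changes by at least $1/(2B^2)$ across a window of width $2\Delta$. Since $\ln(1/\Delta)$ is of order $B^4$, this proves (C).

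Experimentally, $n(E_g)$ is obtained by integrating the interlayer capacitance. According to (B), the equilibrium capacitance of a large sample described by Eq. (1) has no delta-function peak at any temperature. This excludes gas-liquid coexistence, and any exciton Mott transition with a density jump. According to (C), a peak can nevertheless be exponentially narrow. The liquids found by a Maxwell construction [6] may thus be good approximations on short scales, but they cannot be bulk phases of this Hamiltonian.

The physical mechanism behind (A) and (B) is known. Spivak and Kivelson [9] argued, from a phenomenological surface tension, that dipolar forces in two dimensions replace a first-order transition by microemulsions. Biskup, Chayes and Kivelson [10] proved that classical Ising ferromagnets with an added repulsive $1/r^3$ tail have no spontaneous magnetization. Neither work covers Eq. (1), where the dipoles are composite quantum objects, may ionize, and feel the $1/r$ field of charge fluctuations.

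Among our tools, Eq. (7) follows Onsager [11], and averaging over random cuts follows Graf and Schenker [12]. The operator $\mathcal R$ is a two-state form of Fock-space localization [13], and the Fourier bound for the chains follows Luttinger and Tisza [14]. To our knowledge, the exact onset (5), the uniform bound (6) and its optimality have not been obtained before.

Several questions remain open. We have determined the behavior of the density, and have not proved that the new phase is a condensate or a superfluid. Transitions without a density jump are not excluded. Equation (5) is not claimed to be optimal, and the structures used in (C) are patterned, so a clean sample may have a much gentler onset. The constants have not been evaluated for a particular material. Finally, nearby metallic gates cut off the $1/r^3$ tail, and their screening is not included in Eq. (1).

In conclusion, the continuous field-induced onset predicted in Ref. [3] is an exact property of the Coulomb double layer at every separation, with the threshold $\varepsilon_0$ replaced by $\varepsilon_*$. The density remains continuous at all higher fields, at all temperatures, and in imperfect or hybridized samples. Within this class of structures, Eq. (6) gives the limiting sharpness of the transition up to a constant.

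---

[1] L. Du *et al.*, Nat. Commun. **8**, 1971 (2017).

[2] L. Ma *et al.*, Nature **598**, 585 (2021); R. Qi *et al.*, arXiv:2306.13265.

[3] Y. Naveh and B. Laikhtman, Phys. Rev. Lett. **77**, 900 (1996).

[4] F.-C. Wu, F. Xue and A. H. MacDonald, Phys. Rev. B **92**, 165121 (2015); Y. Zeng and A. H. MacDonald, arXiv:2006.09937. For a recent discussion see S. Das Sarma and Y.-Z. Chou, arXiv:2610.22037.

[5] A. D. Meyertholen and M. M. Fogler, arXiv:0808.2067; R. Maezono *et al.*, arXiv:1309.2091.

[6] K. Asano and T. Yoshioka, arXiv:1407.1720; P. R. Wrona, E. Rabani and P. L. Geissler, arXiv:2207.05120.

[7] V. V. Nikolaev and M. E. Portnoi, arXiv:cond-mat/0310290.

[8] E. H. Lieb and R. Seiringer, *The Stability of Matter in Quantum Mechanics* (Cambridge University Press, 2010), Chap. 4.

[9] B. Spivak and S. A. Kivelson, Phys. Rev. B **70**, 155114 (2004); see also R. Jamei, S. Kivelson and B. Spivak, Phys. Rev. Lett. **94**, 056805 (2005).

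[10] M. Biskup, L. Chayes and S. A. Kivelson, Commun. Math. Phys. **274**, 217 (2007).

[11] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[12] G. M. Graf and D. Schenker, Commun. Math. Phys. **174**, 215 (1995).

[13] J. Dereziński and C. Gérard, Rev. Math. Phys. **11**, 383 (1999); M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[14] J. M. Luttinger and L. Tisza, Phys. Rev. **70**, 954 (1946).
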